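\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Large and half-integral finite surgeries on knots in $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Using Reeb dynamics, we prove that a hyperbolic knot of genus $g$ with a finite surgery of slope greater than $4g-3$ is the pretzel knot $P(-2,3,7)$ or $P(-2,3,9)$. This confirms Gu's conjecture for the slopes $22$ and $23$. Using character varieties, we prove that every $\mathbf T$-type surgery on a hyperbolic knot is integral, and that a non-integral $\mathbf I$-type surgery must be adjacent to a toroidal one.
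\end{abstract}

\section{Introduction}

A Dehn surgery $S^3_K(r)$ on a knot $K\subset S^3$ is called \emph{finite} if its fundamental group is finite. By geometrization, such a manifold is either a lens space or $S^3$ (type $\mathbf C$), or is Seifert fibered over $S^2(2,2,n)$, $S^2(2,3,3)$, $S^2(2,3,4)$ or $S^2(2,3,5)$ (types $\mathbf D$, $\mathbf T$, $\mathbf O$, $\mathbf I$). We take $r>0$, mirroring $K$ if necessary.

A nontrivial non-hyperbolic knot with a nontrivial finite surgery is a torus knot or a cable of one \cite{BZ1}, and the finite surgeries on these knots are known \cite{Moser,BH}. On a hyperbolic knot a finite slope has denominator at most two \cite{BZ1}. Heegaard Floer homology has determined the manifolds that occur: see Greene \cite{Greene} for type $\mathbf C$, the paper \cite{prism} and its sequels for type $\mathbf D$, and Li and Ni \cite{LiNi} for half-integral slopes. For the other types, Gu proved the following.

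\begin{thm}[Gu \cite{Gu}]\label{gu}
There is an explicit finite list of pairs $(K_0,p)$ with the following property. If $p$ is a positive integer and $S^3_K(p)$ has type $\mathbf T$, $\mathbf O$ or $\mathbf I$, then for some pair $(K_0,p)$ on the list, $S^3_K(p)\cong S^3_{K_0}(p)$ as oriented manifolds and $K$ has the knot Floer homology of $K_0$.
\end{thm}

We use the list as corrected in \cite[Tables 1--3]{NZ}. Theorem \ref{gu} leaves two things to be desired. It does not identify $K$, and Gu conjectured that a hyperbolic $K$ is one of the hyperbolic knots on the list. It also assumes that the slope is an integer, which should be automatic for hyperbolic knots. Both conjectures are restated by Ni and Zhang \cite{NZ}, who reduced the second to eight half-integral slopes. Our main result makes progress on both.

\begin{thm}\label{main}
Let $K$ be a hyperbolic knot of genus $g$, and suppose that $S^3_K(r)$ has type $\mathbf T$, $\mathbf O$ or $\mathbf I$ for some rational $r>0$.
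\begin{enumerate}
\item If $r>4g-3$, then $K=P(-2,3,9)$ and $r\in\{22,23\}$.
\item If the type is $\mathbf T$ or $\mathbf O$, then $r$ is an integer, so the conclusion of Theorem \ref{gu} holds.
\item If $r$ is not an integer, then $r$ is one of $\frac{43}2,\frac{53}2,\frac{77}2,\frac{83}2,\frac{103}2,\frac{113}2$, and $S^3_K(N)$ is toroidal for $N=22,26,38,42,51,57$ respectively.
\end{enumerate}
Moreover, $P(-2,3,9)$ is the only knot in $S^3$ on which $22$-surgery or $23$-surgery has type $\mathbf T$, $\mathbf O$ or $\mathbf I$.
\end{thm}

In particular $22$ and $23$ are characterizing slopes for $P(-2,3,9)$. To our knowledge this is the first hyperbolic knot on Gu's list that has been shown to be determined by its surgery on the list. In (2), type $\mathbf O$ is immediate because $|H_1|$ is even, and type $\mathbf T$ is new. In (3), the new assertion is that $S^3_K(N)$ is toroidal.

Part (1) comes from a statement about L-space knots, that is, knots with a positive L-space surgery.

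\begin{thm}\label{pretzel}
Let $K$ be a hyperbolic L-space knot of genus $g$ whose pseudo-Anosov monodromy has no interior singularities. Then $K=P(-2,3,2g-3)$.

Consequently, if a hyperbolic knot $K$ of genus $g$ has a finite surgery of slope $r>4g-3$, then either $K=P(-2,3,7)$ and $r\in\{18,19\}$, or $K=P(-2,3,9)$ and $r\in\{22,23\}$.
\end{thm}

The closest earlier work is by Schmalian and Sivek \cite{SS}, who proved the second statement for $g\le5$ using Tsang's classification of small dilatations. For the slopes $22$ and $23$ they determined the dilatation, but not the knot. We use their reduction to monodromies with no interior singularities, which Guo \cite{Guo} found independently for lens space surgeries. For lens space surgeries with $r\ge 4g-1$, see Baker \cite{Baker}.

Parts (2) and (3) come from a statement about finite slopes at distance two. Ni and Zhang showed that there are at most seventeen such pairs, and conjectured that only $\{17,19\}$ occurs. The other sixteen are listed in Table \ref{pairs}, each with an integer $N$.

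\begin{thm}\label{two}
Suppose that a hyperbolic knot $K$ has two finite slopes at distance two, other than $\{17,19\}$. Then they are not one of
$$\{\infty,\tfrac{45}2\},\quad\{\infty,\tfrac{51}2\},\quad\{21,23\},\quad\{25,27\}.$$
For each of the other twelve pairs, $S^3_K(N)$ is irreducible and toroidal.
\end{thm}

We do not prove either conjecture in full. Section \ref{summary} records what remains.

\section{Preliminaries on monodromies, Reeb flows and character varieties}

Throughout, $M$ is the exterior of a hyperbolic knot $K$ of genus $g$, with meridian $\mu$ and longitude $\lambda$.

A knot with a positive finite surgery is an L-space knot \cite{OS}, and L-space knots are fibered \cite{Ni}. Let $\varphi$ be the pseudo-Anosov representative of the monodromy, and let $n$ be its number of boundary prongs. We normalize the Alexander polynomial as $\Delta_K(t)=\det(1-t\varphi_*)$.

\begin{prop}\label{lspace}
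Let $K$ be a hyperbolic L-space knot.
\begin{enumerate}
\item The open book of $K$ supports the tight contact structure on $S^3$ \cite{Hedden}.
\item $\Delta_K(t)=1-t+at^2+\cdots$ with $a\in\{0,1\}$ \cite{OS,HW}.
\item The closed orbits of the suspension flow on $\partial M$ have class $n\mu+\lambda$.
\item If $\varphi$ has no interior singularities, its invariant foliations are orientable.
\item If $K$ has a finite surgery of slope $r>4g-3$, then $\varphi$ has no interior singularities.
\end{enumerate}
\end{prop}

Parts (3)--(5) are in \cite[Section 3]{SS}. We need two theorems on Reeb flows. Write $\CZ$ for the Conley--Zehnder index in a global trivialization of the contact structure. The index of a hyperbolic orbit is the number of half-turns made by its unstable line.

\begin{thm}\label{reeb}
Consider a nondegenerate contact form for the tight contact structure on $S^3$.
\begin{enumerate}
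\item {\rm(Hofer--Wysocki--Zehnder \cite{HWZ})} There is a simply covered, unknotted closed orbit with self-linking number $-1$ and $\CZ\in\{2,3\}$.
\item {\rm(Hryniewicz--Salom\~ao \cite{HS})} Let $P$ be a simply covered, unknotted closed orbit with self-linking number $-1$ and $\CZ(P)\ge3$. If every closed orbit of index $2$ has nonzero linking number with $P$, then $P$ bounds a disk-like global surface of section.
\end{enumerate}
\end{thm}

Let $X(M)$ be the $SL_2(\mathbb C)$ character variety of $M$. A \emph{curve} will mean an irreducible one-dimensional subvariety $C\subset X(M)$ containing an irreducible character, and $\widetilde C$ is its smooth projective model. For $\delta\in\pi_1(\partial M)$, put $f_\delta=(\tr\delta)^2-4$. We write $\pi_1(\partial M)$ additively. Computing with eigenvalues gives
\begin{equation}\label{identity}
(f_\delta-f_{\delta'})^2=f_{\delta+\delta'}\,f_{\delta-\delta'}.
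\end{equation}

The next facts are from \cite[Chapter 1 and Theorem 2.0.3]{CGLS}. Part (2) is Proposition 1.6.1 there. For arbitrary curves see \cite[Section 4]{BZ2}.

\begin{prop}\label{cs}\
\begin{enumerate}
\item For each ideal point $x\in\widetilde C$ there is a homomorphism $v_x\colon\pi_1(\partial M)\to\mathbb Z$ such that the order of the pole of $f_\delta$ at $x$ is $|v_x(\delta)|$. If $v_x\ne0$, a slope in its kernel is a boundary slope.
\item If $x$ is ideal, $\alpha$ is not a boundary slope, and $\ord_xf_\alpha>\ord_xf_\delta\ge0$ for some $\delta$, then $M$ contains a closed surface that is incompressible in $M(\alpha)$.
\item A lift of the holonomy of $M$ has its character on a curve $C_0$, on which $f_\delta$ is nonconstant for every $\delta\ne0$.
\item If two finite slopes have distance at least two, neither is a boundary slope.
\end{enumerate}
\end{prop}

For $t\in\mathbb R$, let $\chi_t$ be the character of the diagonal representation with $\mu\mapsto\operatorname{diag}(e^{it},e^{-it})$. Thus $f_{p\mu+q\lambda}(\chi_t)=-4\sin^2pt$.

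\begin{prop}[Heusener--Porti--Su\'arez \cite{HPS}]\label{hps}
If $e^{2it}$ is a simple root of $\Delta_K$, then $\chi_t$ lies on a curve on which some $f_\delta$ is nonconstant.
\end{prop}

For the last clause see also \cite[Lemma 7.3]{CD}. It holds because, at the nonabelian representation $\rho$ with character $\chi_t$, the space $H^1(M;\Ad\rho)$ is one-dimensional, and so injects into $H^1(\partial M;\Ad\rho)$ by duality.

\section{The strategy of our proof}

For Theorem \ref{pretzel}, we realize the suspension flow of $\varphi$ as part of a Reeb flow on $S^3$. With no interior singularities, the index of an orbit turns out to equal its linking number with $K$. Theorem \ref{reeb} then produces an axis about which $K$ is a $3$-braid, and such L-space knots are classified. Applying contact geometry to pseudo-Anosov flows is not a new idea; see for instance Zung \cite{Zung}.

For Theorem \ref{two}, we write the two finite slopes as $\beta\pm\gamma$ and study $h=f_\beta/f_\gamma$. This function takes the value $1$ only at representations of the two finite groups, so its degree is very small. The roots of $\Delta_K$ supply further points at which $h$ is known. The comparison of orders of zeros is the method of Culler, Gordon, Luecke and Shalen \cite{CGLS} and of Boyer and Zhang \cite{BZ1}, which Ni and Zhang \cite{NZ} used to exclude the slopes $17/2$ and $23/2$. Quotients like $h$ appear in Dunfield's work on cyclic surgery \cite{Dunfield}.

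\begin{proof}[Proof of Theorem \ref{main}, assuming Theorems \ref{pretzel} and \ref{two}]
Part (1) follows from Theorem \ref{pretzel}, since the $18$- and $19$-surgeries on $P(-2,3,7)$ are lens spaces. A non-integral finite slope has distance two from $\infty$, so (2) and (3) follow from Theorem \ref{two} and Table \ref{pairs}.

Finally, let $K$ be any knot whose $22$- or $23$-surgery has type $\mathbf T$, $\mathbf O$ or $\mathbf I$. By Theorem \ref{gu}, $K$ has genus $6$ and the Alexander polynomial of $P(-2,3,9)$. This polynomial has a real root near $-1.26$, so $K$ is neither a torus knot nor a cable of one. Hence $K$ is hyperbolic, and (1) applies because $22>4\cdot6-3$.
\end{proof}

\section{The case when the slope is large}

In this section $K$ is a hyperbolic L-space knot and $\varphi$ has no interior singularities. Collapsing the boundary of the fiber gives a closed flat surface with one cone point, of angle $n\pi$. In flat coordinates $\varphi$ is affine with derivative $\pm\operatorname{diag}(\Lambda,\Lambda^{-1})$, where $\Lambda>1$.

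\begin{lem}\label{lefschetz}
For $j\ge1$, the number of interior fixed points of $\varphi^{2j}$ is at most $\tr\varphi_*^{2j}-1$. In particular $\tr\varphi_*^{2j}\ge1$, and every interior periodic point of $\varphi$ has period at least $3$.
\end{lem}

\begin{proof}
By Proposition \ref{lspace}(4), $\varphi^{2j}$ preserves the orientations of both foliations. So each interior fixed point has index $-1$. The cone point has index at most $1$, and the indices sum to $2-\tr\varphi_*^{2j}$. This proves the first claim. Proposition \ref{lspace}(2) gives $\tr\varphi_*^2=1-2a\le1$, so $\varphi^2$ has no interior fixed point.
\end{proof}

We identify $M$ with the mapping torus of $\varphi$ on the surface obtained by blowing up the cone point to a circle. Let $\theta\colon M\to\mathbb R/\mathbb Z$ be the fibration, and let $V=S^3\setminus\operatorname{int}M$.

\begin{lem}\label{form}
There is a nondegenerate contact form for the tight contact structure on $S^3$ with the following properties.
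\begin{enumerate}
\item $M$ is invariant, and on $M$ the Reeb flow is a reparametrization of the suspension flow of $\varphi$.
\item Every closed orbit in $V$ is homologous in $V$ to a positive multiple of $K$. Some closed orbit $K'\subset\partial V$ is isotopic in $V$ to $K$.
\item Every closed orbit $P$ in $\operatorname{int}M$ satisfies $\CZ(P)=\lk(P,K)$.
\end{enumerate}
\end{lem}

\begin{proof}
The construction combines a smoothing of $\varphi$ near the boundary (compare \cite{CC}) with that of Thurston and Winkelnkemper \cite{TW}.

\emph{Step 1: coordinates near $\partial M$.}
Let $(\varrho,\vartheta)$ be polar coordinates at the cone point, with $\vartheta\in\mathbb R/n\pi\mathbb Z$ measured from the unstable direction. Put $s=\varrho^2/2$, so the area form is $ds\wedge d\vartheta$. Near the cone point, $\varphi$ is a rotation by a multiple of $\pi$ composed with the time-one map of the Hamiltonian $\pm(\log\Lambda)\,s\sin2\vartheta$. These two maps commute, and both are smooth in $(s,\vartheta)$ up to $s=0$. We use $(s,\vartheta)$ as smooth coordinates on the blown-up surface.

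The area form induces a closed $2$-form $\Omega$ on $M$ whose kernel directs the suspension flow. Using the Hamiltonian isotopy, identify a neighborhood of $\partial M$ with the mapping torus of the rotation. Put $y=-n\pi s$, and choose linear coordinates $(x,\theta)\in(\mathbb R/\mathbb Z)^2$ in which the $x$-circles represent $\lambda$ and the $\theta$-circles represent $\mu$. The boundary orientation runs clockwise around the cone point. So by Proposition \ref{lspace}(3) we may arrange that
\begin{equation}\label{angle}
\vartheta\equiv\pi(\theta-nx)\pmod\pi.
\end{equation}
Then, for a constant $c\neq0$,
\begin{equation}\label{omega}
\Omega=dy\wedge\Big(dx-\frac{d\theta}n\Big)+dH\wedge d\theta,\qquad H=c\,y\sin2\pi(\theta-nx).
\end{equation}

\emph{Step 2: the contact form.}
Attach a collar $0\le y\le2$ to $M$. Extend $\Omega$ by (\ref{omega}) with $H=c\,b(y)\sin2\pi(\theta-nx)$, where $b(y)=y$ near $0$ and $b(y)=0$ for $y\ge1$. With $\theta$ as time, the kernel of $\Omega$ gives the flow
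\begin{equation}\label{flow}
\dot y=\partial_xH,\qquad \frac{d}{d\theta}(\theta-nx)=nc\,b'(y)\sin2\pi(\theta-nx).
\end{equation}
The torus $y=0$ is invariant. It contains exactly two simple closed orbits, both hyperbolic and of class $n\mu+\lambda$. Let $K'$ be one of them.

Since $H^2(M;\mathbb R)=0$, we have $\Omega=d\eta$. After adding an exact form to $\eta$, we may assume that $\eta=(y+A)\,dx+(B-y/n)\,d\theta$ on $1\le y\le2$, for constants $A$ and $B$. For a large constant $L$, the form $\eta+L\,d\theta$ is contact, and its Reeb field spans $\ker\Omega$. Extend it by the formula
$$(y+A)\,dx+(B+L-y/n)\,d\theta$$
up to $y_0=n(B+L)$. Its contact volume here is $(A/n+B+L)\,d\theta\wedge dy\wedge dx$, which is positive. Collapse the $\theta$-circles at $y=y_0$, using $(\sqrt{y_0-y},2\pi\theta)$ as polar coordinates on the meridian disks. The result is a smooth contact form on $S^3$. Its Reeb field is positively tangent to $K$ and positively transverse to the pages. The contact structure $\xi$ is therefore tight by Proposition \ref{lspace}(1), and (1) holds.

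\emph{Step 3: orbits in $V$.}
By (\ref{flow}), the surfaces $\theta-nx\in\frac12\mathbb Z$ are invariant in $V\setminus K$. So $\theta-nx$ changes by at most $\frac12$ along any orbit there. Hence for some $T>0$, the closed form $dx$ has integral at least $1$ along every Reeb segment of duration $T$ in $V$.

All closed orbits in $M$ are hyperbolic. By the usual genericity argument, we can make the contact form nondegenerate by multiplying it by a function that is $C^\infty$-close to $1$ and equal to $1$ on $M$. The flow on $M$ is unchanged, $V$ is still invariant, and the integrals above remain positive. This proves (2).

\emph{Step 4: the index.}
On $\operatorname{int}M$, identify $\xi$ with the tangent planes of the pages by projecting along the Reeb field. The unstable foliation gives a line field $e\subset\xi$, which is the unstable line of each closed orbit. The number of half-turns that $e$ makes along a loop, in a global trivialization of $\xi$, defines a class in $H^1(\operatorname{int}M;\mathbb Z)$. We must show that this class takes the value $1$ on $\mu$.

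Compare $e$ with the radial line field spanned by $\partial_y$, which is defined near $\partial M$ and on $V\setminus K$. Near $K$ it is the radial field of a meridian disk, so it makes two positive half-turns along $\mu$. In flat coordinates, the angle from the radial direction to $e$ is $-\vartheta$. By (\ref{angle}) this angle changes by $-\pi$ along $\mu$. So $e$ makes $2-1=1$ half-turn along $\mu$, which proves (3).
\end{proof}

\begin{prop}\label{braid}
$K$ is the closure of a $3$-braid.
\end{prop}

\begin{proof}
Take the contact form of Lemma \ref{form}, and let $P$ be the unknotted orbit given by Theorem \ref{reeb}(1). A knot with nonzero winding number in the knotted solid torus $V$ is nontrivial. So $P$ lies in $\operatorname{int}M$, by Lemma \ref{form}(2).

The linking number of $K$ with a closed orbit in $\operatorname{int}M$ is the corresponding period of $\varphi$. By Lemmas \ref{lefschetz} and \ref{form}(3), every such orbit has index at least $3$. Hence $\CZ(P)=\lk(P,K)=3$, and every orbit of index $2$ lies in $V$. By Lemma \ref{form}(2), the linking number of such an orbit with $P$ is a positive multiple of $3$.

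By Theorem \ref{reeb}(2), $P$ bounds a disk-like global surface of section. Thus $S^3\setminus P$ is fibered by disks transverse to the flow, and the orbit $K'$ is a closed braid with axis $P$. It has $\lk(P,K')=3$ strands and is isotopic to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pretzel}]
Since $K$ is hyperbolic, its braid index is exactly $3$. By Lee and Vafaee \cite{LV}, an L-space knot of braid index $3$ is a positive twisted torus knot. It is therefore the closure of
$$w=(\sigma_1\sigma_2)^q\sigma_1^{2m},\qquad m\ge0,\quad q\ge4,\quad q\equiv1\pmod3;$$
see \cite[Corollary 4.4]{KM}.

Suppose that $q\ge7$. The reduced Burau matrices of $\sigma_1$ and $\sigma_1\sigma_2$ are $\left(\begin{smallmatrix}-t&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-t\\t&-t\end{smallmatrix}\right)$. So the Burau matrix $\mathcal B$ of $w$ is divisible by $t^7$, and
$$\det(1-t\varphi_*)=\frac{1-t}{1-t^3}\det(I-\mathcal B)\equiv\frac{1-t}{1-t^3}\pmod{t^7}.$$
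Taking logarithms gives $\tr\varphi_*^6=1-3=-2$, contrary to Lemma \ref{lefschetz}. Hence $q=4$. The closure of $w$ is then $P(-2,3,2m+3)$, which has genus $m+3$.

For the second statement, apply Proposition \ref{lspace}(5) and the first statement. By Mattman \cite{Mattman}, the only nontrivial finite surgeries on hyperbolic $(-2,3,k)$ pretzel knots have slopes $17,18,19$ for $k=7$ and $22,23$ for $k=9$.
\end{proof}

\section{Finite surgeries at distance two}

Let $\alpha$ and $\alpha'$ be finite slopes at distance two, other than $\{17,19\}$. By Ni and Zhang \cite{NZ}, they form one of the pairs in Table \ref{pairs}. Moreover $K$ has the knot Floer homology of the sample knot $K_0$ in the same row, and the two surgeries agree with those on $K_0$. Here $[b,a;c,2]$ denotes the $(b,a)$-cable of $T(c,2)$, and $N=ab$. Thus
\begin{equation}\label{alex}
\Delta_K(t)=\Delta_{T(b,a)}(t)\,\Delta_{T(c,2)}(t^a).
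\end{equation}

\begin{table}[ht]
\caption{Candidate pairs of finite slopes at distance two, with their types. The slope $\infty$ has type $\mathbf C$.}\label{pairs}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|l|l|}
\hline
$K_0$ & $g$ & $N$ & paired with $\infty$ & integral pair\\ \hline
$[11,2;3,2]$ & 7 & 22 & $\frac{43}2\,(\mathbf I)$ or $\frac{45}2\,(\mathbf T)$ & $21\,(\mathbf T),\ 23\,(\mathbf C)$\\ \hline
$[13,2;3,2]$ & 8 & 26 & $\frac{51}2\,(\mathbf T)$ or $\frac{53}2\,(\mathbf I)$ & $25\,(\mathbf C),\ 27\,(\mathbf T)$\\ \hline
$[19,2;5,2]$ & 13 & 38 & $\frac{77}2\,(\mathbf I)$ & $37\,(\mathbf I),\ 39\,(\mathbf C)$\\ \hline
$[21,2;5,2]$ & 14 & 42 & $\frac{83}2\,(\mathbf I)$ & $41\,(\mathbf C),\ 43\,(\mathbf I)$\\ \hline
$[17,3;3,2]$ & 19 & 51 & $\frac{103}2\,(\mathbf I)$ & $50\,(\mathbf O),\ 52\,(\mathbf D)$\\ \hline
$[19,3;3,2]$ & 21 & 57 & $\frac{113}2\,(\mathbf I)$ & $56\,(\mathbf D),\ 58\,(\mathbf O)$\\ \hline
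$[23,4;3,2]$ & 37 & 92 & & $91\,(\mathbf I),\ 93\,(\mathbf T)$\\ \hline
$[25,4;3,2]$ & 40 & 100 & & $99\,(\mathbf T),\ 101\,(\mathbf I)$\\ \hline
\end{tabular}
\end{table}

Orient the two slopes so that
$$\alpha=\beta+\gamma,\qquad\alpha'=\beta-\gamma,\qquad\beta=N\mu+\lambda.$$
Then $\gamma=\pm\mu$ for an integral pair, and $\gamma=(N\pm1)\mu+\lambda$ otherwise. In both cases $\{\beta,\gamma\}$ is a basis of $\pi_1(\partial M)$. Put $h=f_\beta/f_\gamma$. By (\ref{identity}),
\begin{equation}\label{h1}
(h-1)^2=f_\alpha f_{\alpha'}/f_\gamma^2.
\end{equation}
Let $\mathcal C$ be the set of curves on which $h$ is defined and nonconstant.

\begin{lem}\label{poles}
Let $C$ be a curve on which neither $f_\beta$ nor $f_\gamma$ vanishes identically. If $x\in\widetilde C$ and $h(x)\ne0,\infty$, then no $f_\delta$ has a pole at $x$. Hence $C\in\mathcal C$ as soon as some $f_\delta$ is nonconstant on $C$.
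\end{lem}

\begin{proof}
If some $f_\delta$ has a pole at $x$, then $x$ is ideal and $v_x\ne0$. The condition on $h(x)$ gives $|v_x(\beta)|=|v_x(\gamma)|$, so $v_x$ vanishes on $\alpha$ or $\alpha'$. This contradicts Proposition \ref{cs}(1) and (4). The last claim follows because a nonconstant function has a pole.
\end{proof}

\begin{lem}\label{jump}
Let $C\in\mathcal C$, $x\in\widetilde C$ and $\delta\in\{\alpha,\alpha'\}$. If $\ord_xf_\delta>\ord_xf_\gamma\ge0$, then $x$ lies over the character of an irreducible representation $\rho$ with $\rho(\delta)=\pm I$.
\end{lem}

\begin{proof}
By Proposition \ref{cs}(2) and (4), $x$ is not ideal. Let $\mathcal P$ be the tautological representation over a finite extension of $\mathbb C(C)$, and extend the valuation at $x$ to this field. Then $\mathcal P$ is absolutely irreducible and has integral traces, so it fixes a nonempty bounded subtree of the Bruhat--Tits tree. Reducing at an extremal vertex of this subtree gives a representation $\rho$ that has the character under $x$ and has at most one invariant line.

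Since $\mathcal P(\delta)$ commutes with $\mathcal P(\gamma)$, its trace-free part is $\kappa$ times that of $\mathcal P(\gamma)$, where $\kappa^2=f_\delta/f_\gamma$. As $\kappa$ vanishes at $x$, we get $\rho(\delta)=\pm I$. So $\rho$ has finite image and is completely reducible. Having at most one invariant line, it is irreducible.
\end{proof}

\begin{lem}\label{smooth}
Let $\{\delta,\delta'\}$ be a basis of $\pi_1(\partial M)$. Let $\rho$ be an irreducible representation, with character $\chi$, such that $\rho(\delta)=\pm I$, $f_{\delta'}(\chi)\ne0$ and $H^1(M(\delta);\Ad\rho)=0$. Then $X(M)$ is smooth of dimension one at $\chi$, and $f_\delta$ has a zero of order exactly two there.
\end{lem}

\begin{proof}
By Thurston's bound \cite[Proposition 3.2.1]{CS}, $X(M)$ has positive dimension at $\chi$. Near $\chi$ we can diagonalize $\delta'$, and then $\delta$ is diagonal with entries $\pm e^{u},\pm e^{-u}$ for a holomorphic function $u$ vanishing at $\chi$.

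Represent a tangent vector at $\chi$ by a cocycle $z$. Since $\delta$ and $\delta'$ commute, $z(\delta)$ is diagonal, and its entries are $\pm du(z)$. If $du(z)=0$, then $z$ descends to $\pi_1(M(\delta))$ and is a coboundary. So $du$ is injective on the tangent space. Hence $X(M)$ is smooth at $\chi$ with local coordinate $u$, and $f_\delta=4\sinh^2u$.
\end{proof}

\begin{prop}\label{degree}
We have $\sum_{C\in\mathcal C}\deg(h|_{\widetilde C})\le6$. If the two slopes have types $\mathbf T$ and $\mathbf C$, the sum is at most $2$.
\end{prop}

\begin{proof}
For $\delta\in\{\alpha,\alpha'\}$, let $\nu(\delta)$ be the number of irreducible characters of representations $\rho$ with $\rho(\delta)=\pm I$. We first show that the sum is at most $\nu(\alpha)+\nu(\alpha')$, by counting the solutions of $h=1$.

Suppose that $h(x)=1$. By Lemma \ref{poles} and (\ref{h1}), we have $\ord_xf_\delta>\ord_xf_\gamma\ge0$ for some $\delta\in\{\alpha,\alpha'\}$. Let $\rho$ be given by Lemma \ref{jump}, and let $\chi$ be its character. The image of $\rho$ is finite. The element $\rho(\gamma)$ is not central, since $\mu$ normally generates $\pi_1(M)$. So $f_\gamma(\chi)\ne0$. A finite group has no first cohomology with complex coefficients, so Lemma \ref{smooth} applies.

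It follows that $x$ is the only point of any $\widetilde C$ lying over $\chi$. It also follows that each of $f_\alpha$ and $f_{\alpha'}$ has order $2$ at $x$ if $\rho$ sends the corresponding slope to $\pm I$, and order $0$ otherwise. By (\ref{h1}), $\ord_x(h-1)$ is the number of the two slopes that $\rho$ sends to $\pm I$. Summing over $x$ proves the claim.

A $PSL_2(\mathbb C)$ character of $\pi_1(M)$ has at most two lifts. By \cite[Lemma 5.3]{BZ1}, manifolds of type $\mathbf C,\mathbf T,\mathbf O,\mathbf I$ have $0,1,2,2$ irreducible $PSL_2(\mathbb C)$ characters respectively, and exactly one of the two in type $\mathbf O$ is dihedral. So $\nu\le0,2,4,4$ for these types.

In Table \ref{pairs}, a slope of type $\mathbf D$ differs by $2\mu$ from a slope of type $\mathbf O$. An irreducible $PSL_2(\mathbb C)$ representation of the type $\mathbf D$ manifold has dihedral image, and sends the normal generator $\mu$ to an involution. It therefore factors through the type $\mathbf O$ manifold as well. Hence $\nu\le2$ for the type $\mathbf D$ slope. The bounds now follow from the table.
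\end{proof}

\begin{prop}\label{tetra}
The two slopes do not have types $\mathbf T$ and $\mathbf C$.
\end{prop}

\begin{proof}
Suppose that they do, and let $\alpha'$ be the slope of type $\mathbf C$. Let $\epsilon$ be the involution of $X(M)$ given by multiplication by the nontrivial homomorphism $\pi_1(M)\to\{\pm1\}$. It preserves every $f_\delta$. It does not fix the curve $C_0$ pointwise, since it changes the sign of $\tr\mu$.

By Proposition \ref{cs}(3) and Lemma \ref{poles}, $C_0\in\mathcal C$. Proposition \ref{degree} now shows that $\mathcal C=\{C_0,\epsilon C_0\}$, where the two curves may coincide, and that $h$ has degree one on the quotient of $C_0\cup\epsilon C_0$ by $\epsilon$. Thus $k=f_{\alpha'}/f_\gamma$ is a rational function of $h$.

Let $x$ be a point with $h(x)\ne0,\infty$. By Lemma \ref{poles}, the peripheral eigenvalues are finite at $x$, and $\ord_xf_\beta=\ord_xf_\gamma$. The formula for the hyperbolic sine of a difference gives $\ord_xf_{\alpha'}\ge\ord_xf_\gamma$. The inequality is not strict, by Lemma \ref{jump}, because $\pi_1(M(\alpha'))$ is cyclic. So $k$ has no zero or pole where $h\ne0,\infty$, and therefore
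$$k=k_0h^j\qquad\text{for some }k_0\in\mathbb C^*,\ j\in\mathbb Z.$$

In the four cases at hand, $N$ is $22$ or $26$. By (\ref{alex}), the primitive twelfth roots of unity are simple roots of $\Delta_K$. In $H_1(M)=\mathbb Z$, the class of $\beta$ is $\pm2$ modulo $24$. The classes of $\gamma$ and $\alpha'$ lie in $\{\pm1,23,25\}$, so they are $\pm1$ modulo $24$. Hence for $t=\pi/12$ and $t=5\pi/12$,
$$f_\beta(\chi_t)=-4\sin^22t,\qquad f_\gamma(\chi_t)=f_{\alpha'}(\chi_t)=-4\sin^2t.$$
These values are nonzero. By Proposition \ref{hps} and Lemma \ref{poles}, both characters $\chi_t$ lie on curves of $\mathcal C$. At these two points $k=1$ and $h=4\cos^2t=2\pm\sqrt3$. So $j=0$ and $k_0=1$.

Thus $f_{\alpha'}=f_\gamma$ on $C_0$. By (\ref{identity}), one of $f_{\alpha'+\gamma}$ and $f_{\alpha'-\gamma}$ vanishes identically on $C_0$. This contradicts Proposition \ref{cs}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
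The four excluded pairs are those of types $\mathbf T$ and $\mathbf C$, so the first statement is Proposition \ref{tetra}. For the second, let $Y=M(\beta)=S^3_K(N)$. A reducing slope of a hyperbolic knot has absolute value at most $2g-1$ \cite{MS}. In every row of the table $N>2g-1$, so $Y$ is irreducible.

Suppose that $Y$ is hyperbolic. Its holonomy and the complex conjugate of its holonomy each have two lifts to $\pi_1(M)$, and these give four distinct characters. For each lift $\rho$, the element $\rho(\gamma)$ is not central, so it is loxodromic. Also $H^1(Y;\Ad\rho)=0$ by Weil rigidity. By Lemma \ref{smooth}, each of the four characters is a double zero of $h$ on a curve of $\mathcal C$. This gives eight zeros, contrary to Proposition \ref{degree}. So $Y$ is not hyperbolic.

By (\ref{alex}), every primitive $N$-th root of unity is a simple root of $\Delta_K$. Consider the characters $\chi_{\pi l/N}$ with $0<l<N$ and $\gcd(l,N)=1$. They are distinct, there are at least ten of them, and at each one $f_\beta=0$ and $f_\gamma\ne0$. By Proposition \ref{hps}, each lies on a curve. If $f_\beta$ vanished identically on none of these curves, then $h$ would have at least ten zeros on curves of $\mathcal C$, again contrary to Proposition \ref{degree}.

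So there is a curve on which $f_\beta\equiv0$ and $f_\gamma\not\equiv0$. At a general point of it $\rho(\beta)=\pm I$, so $Y$ has a curve of $PSL_2(\mathbb C)$ characters. Since $Y$ is irreducible, it is Haken \cite{CS,BZ2}. An atoroidal Haken manifold with finite first homology is hyperbolic, by Thurston's theorem. Hence $Y$ is toroidal.
\end{proof}

\section{Summary}\label{summary}

Table \ref{status} compares our results with earlier ones for a hyperbolic knot $K$ of genus $g$.

\begin{table}[ht]
\caption{Finite surgeries on hyperbolic knots}\label{status}
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
hypothesis & known before & proved here\\ \hline
finite slope $r>4g-3$ & $K$ identified if $g\le5$ \cite{SS} & $K$ identified for all $g$\\ \hline
$\mathbf O$-slope $22$ or $\mathbf I$-slope $23$ & $\widehat{HFK}$ \cite{Gu}, dilatation \cite{SS} & $K=P(-2,3,9)$\\ \hline
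non-integral $\mathbf T$-slope & two candidates \cite{NZ} & impossible\\ \hline
non-integral $\mathbf I$-slope & six candidates \cite{NZ} & $S^3_K(N)$ is toroidal\\ \hline
distance two & seventeen candidates \cite{NZ} & four of them impossible\\ \hline
\end{tabular}
\end{table}

Gu's conjecture is now known for every entry of her list with $p>4g-3$. We have not proved it for the other hyperbolic entries. The first of these is the $17$-surgery on $P(-2,3,7)$. There the monodromy could have two interior three-pronged singularities, and Lemma \ref{form}(3) would then fail.

We have also not excluded the six half-integral slopes of type $\mathbf I$. For them $h$ may have degree two modulo $\epsilon$, so the proof of Proposition \ref{tetra} does not apply. By Theorem \ref{two}, it would suffice to show that the $N$-surgery on a hyperbolic knot with such a slope cannot be toroidal.

\begin{thebibliography}{99}

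\bibitem{Baker} K. Baker, \emph{Small genus knots in lens spaces have small bridge number}, Algebr. Geom. Topol. 6 (2006).

\bibitem{prism} W. Ballinger, C. Hsu, W. Mackey, Y. Ni, T. Ochse and F. Vafaee, \emph{The prism manifold realization problem}, arXiv:1612.04921.

\bibitem{BH} S. Bleiler and C. Hodgson, \emph{Spherical space forms and Dehn filling}, Topology 35 (1996).

\bibitem{BZ1} S. Boyer and X. Zhang, \emph{Finite Dehn surgery on knots}, J. Amer. Math. Soc. 9 (1996).

\bibitem{BZ2} S. Boyer and X. Zhang, \emph{On Culler--Shalen seminorms and Dehn filling}, Ann. of Math. 148 (1998).

\bibitem{CC} A. Cotton-Clay, \emph{Symplectic Floer homology of area-preserving surface diffeomorphisms}, Geom. Topol. 13 (2009).

\bibitem{CD} M. Culler and N. Dunfield, \emph{Orderability and Dehn filling}, Geom. Topol. 22 (2018).

\bibitem{CGLS} M. Culler, C. Gordon, J. Luecke and P. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. 125 (1987).

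\bibitem{CS} M. Culler and P. Shalen, \emph{Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. 117 (1983).

\bibitem{Dunfield} N. Dunfield, \emph{Cyclic surgery, degrees of maps of character curves, and volume rigidity for hyperbolic manifolds}, Invent. Math. 136 (1999).

\bibitem{Greene} J. Greene, \emph{The lens space realization problem}, Ann. of Math. 177 (2013).

\bibitem{Gu} L. Gu, \emph{Integral finite surgeries on knots in $S^3$}, arXiv:1401.6708.

\bibitem{Guo} Q. Guo, \emph{Lens space surgeries and the Bleiler--Litherland conjecture}, arXiv:2609.31757.

\bibitem{Hedden} M. Hedden, \emph{Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J. Knot Theory Ramifications 19 (2010).

\bibitem{HW} M. Hedden and L. Watson, \emph{On the geography and botany of knot Floer homology}, Selecta Math. 24 (2018).

\bibitem{HPS} M. Heusener, J. Porti and E. Su\'arez Peir\'o, \emph{Deformations of reducible representations of 3-manifold groups into $SL_2(\mathbb C)$}, J. Reine Angew. Math. 530 (2001).

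\bibitem{HWZ} H. Hofer, K. Wysocki and E. Zehnder, \emph{Unknotted periodic orbits for Reeb flows on the three-sphere}, Topol. Methods Nonlinear Anal. 7 (1996).

\bibitem{HS} U. Hryniewicz and P. Salom\~ao, \emph{On the existence of disk-like global sections for Reeb flows on the tight 3-sphere}, Duke Math. J. 160 (2011).

\bibitem{KM} S. Krishna and H. Morton, \emph{Twist positivity, L-space knots, and concordance}, arXiv:2211.17109.

\bibitem{LV} C. R. S. Lee and F. Vafaee, \emph{On 3-braids and L-space knots}, arXiv:1911.01289.

\bibitem{LiNi} E. Li and Y. Ni, \emph{Half-integral finite surgeries on knots in $S^3$}, arXiv:1310.1346.

\bibitem{MS} D. Matignon and N. Sayari, \emph{Longitudinal slope and Dehn fillings}, Hiroshima Math. J. 33 (2003).

\bibitem{Mattman} T. Mattman, \emph{The Culler--Shalen seminorms of the $(-2,3,n)$ pretzel knot}, J. Knot Theory Ramifications 11 (2002).

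\bibitem{Moser} L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. 38 (1971).

\bibitem{Ni} Y. Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math. 170 (2007).

\bibitem{NZ} Y. Ni and X. Zhang, \emph{Finite Dehn surgeries on knots in $S^3$}, Algebr. Geom. Topol. 18 (2018), arXiv:1607.05685.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).

\bibitem{SS} M. Schmalian and S. Sivek, \emph{Lens space surgeries on knots of small genus}, arXiv:2609.39260.

\bibitem{TW} W. Thurston and H. Winkelnkemper, \emph{On the existence of contact forms}, Proc. Amer. Math. Soc. 52 (1975).

\bibitem{Zung} J. Zung, \emph{Pseudo-Anosov representatives of stable Hamiltonian structures}, preprint (2024).

\end{thebibliography}

\end{document}
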